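\documentclass[11pt]{article}

\usepackage{fullpage, parskip}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{algorithm, algpseudocode}
\algtext*{EndFor}
\algtext*{EndIf}
\usepackage{booktabs}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true, citecolor=blue, urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dist}{\textup{\texttt{dist}}}
\newcommand{\val}{\operatorname{val}}

\title{A Short Proof of the Bicriteria Guarantee for\\ Fair Subsidized Facility Location}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Fair Subsidized Facility Location (FSFL) asks for facilities that are close to their clients and whose combined losses are at most a fraction $\delta$ of all revenue. The main theorem of Gupta, Moondra, and Singh gives an $O(\max(1,1/\delta))$-approximation with subsidy $2\delta+\theta$, where $\theta$ bounds the ratio of a client's revenue to a facility's cost. Their proof passes through three rounding stages, a recursive decomposition of the clients into arborescences, and the Shmoys--Tardos theorem on generalized assignment.

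We prove the same theorem, with the same constants, using one greedy scan and one packing linear program. The analysis rests on Markov's inequality, the triangle inequality, and a count of the tight constraints at a vertex. Logarithmic-size portfolios for $L_p$ norms follow.
\end{abstract}

\section{Introduction}\label{sec: introduction}

A pharmacy in a poor or thinly populated area may be badly needed and still fail to cover its costs. Gupta, Moondra, and Singh \cite{GMS25} model a planner who accepts such losses up to a fixed share of total revenue. Since access can be measured in many ways, they seek a \emph{portfolio}: a short list of solutions that contains a good one for every objective in a given class. Their portfolios for this problem rest on an approximation algorithm for a single objective \cite[Theorem 4]{GMS25}, which they call their main theorem. This paper gives a simpler proof of it.

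\textbf{Fair Subsidized Facility Location.} An instance has clients $C$ with revenues $r_j\ge 0$, facilities $F$ with operating costs $c_f\ge 0$, and a metric $\dist$ on $C\cup F$. We write $w(S)=\sum_{s\in S}w_s$ for any vector $w$, and set $R=r(C)$ and $u^+=\max(u,0)$. A solution opens a set $F'\subseteq F$ and chooses an assignment $\Pi:C\to F'$. It is \emph{$\delta$-subsidized} if its total loss satisfies
\[
    \sum_{f\in F'}\big(c_f-r(\Pi^{-1}(f))\big)^+\le \delta R .
\]
The instance has \emph{$\theta$-small revenues} if $r_j\le\theta c_f$ for all $j\in C$ and $f\in F$.

\textbf{Class of objectives.} The goal is to minimize $g\big((\dist_{j,\Pi(j)})_{j\in C}\big)$, where $g$ is convex, sublinear, and nondecreasing on $\R^C_{\ge 0}$.\footnote{Monotonicity is implicit in \cite{GMS25}. It holds for all the FSFL objectives discussed there, and that proof uses it to pass from bounds on the distances to a bound on $g$. It cannot be dropped unless P = NP. Given a Partition instance $w_1,\dots,w_n$ with sum $W$, place facilities at the points $1$ and $2$ of a line, clients $1,\dots,n$ at the point $0$, and client $0$ at the point $3/2$. With unit costs, unit revenues, and $\delta=1$, every solution is feasible. The seminorm $g(d)=|\sum_{j\ge1}w_jd_j-3Wd_0|$ has optimum $0$ exactly when an equal partition exists.}
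From sublinearity we need only that $g(\gamma d)\le\gamma g(d)$ for $\gamma\ge1$. The central example has $t$ client groups with memberships $\mu_{j,s}\ge0$. Its objective is $\|\mathbf{h}^{(\Pi)}\|_p$, where $h^{(\Pi)}_s=\sum_j\mu_{j,s}\dist_{j,\Pi(j)}$ for $s\in[t]$.

\subsection{Technical Results}\label{sec: technical-results}

We assume throughout that a $\delta$-subsidized solution exists.

\begin{theorem}[{\cite[Theorem 4]{GMS25}}]\label{thm: main}
Given $\delta>0$ and an FSFL instance with $\theta$-small revenues, one can compute in polynomial time a $(2\delta+\theta)$-subsidized solution whose objective value is at most $10(1+1/\delta)\le 20\max(1,1/\delta)$ times that of the best $\delta$-subsidized solution.
\end{theorem}

We start from the same convex relaxation as \cite{GMS25}. Two observations remove most of the work of rounding it.

First, \emph{minimizing loss is a packing problem}. Once $F'$ is fixed, the total loss is $c(F')$ minus the revenue collected, where each facility collects only up to its own cost. Assigning more clients never increases the loss, so a partial assignment is enough to bound it. Fractional assignments therefore need not be renormalized or completed. Nor do they need careful rounding: at a vertex of the packing program, the split clients carry revenue at most $\theta R$, which we can write off.

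Second, \emph{a single distance test selects the facilities}. Each client $j$ has a radius $\Delta_j$. The geometric difficulty is that a client with a small radius may be needed to pay for a facility chosen by a client with a large radius, and that facility could be far away. The arborescences of \cite{GMS25} are built to prevent this. It is enough to let $j$ open a facility only when none is yet open within distance $3\Delta_j$.

Table \ref{tab: comparison} compares the two proofs. Ours uses no lemma of \cite{GMS25} and no outside rounding theorem.

\begin{table}[t]
\centering\small
\caption{The steps of the two proofs of Theorem \ref{thm: main}.}
\label{tab: comparison}
\smallskip
\begin{tabular}{p{0.16\textwidth}p{0.43\textwidth}p{0.32\textwidth}}
\toprule
Task & Section 5 and Appendix B of \cite{GMS25} & This paper\\
\midrule
Open facilities & Intersection graph, recursive arborescence decomposition, bounds on weighted path lengths & One scan (Lemma \ref{lem: scan})\\[4pt]
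Subsidy $2\delta$ & $\alpha$-point rounding, a mass-shift lemma, two-phase reassignment, a loss bound for each stage & One sum over disjoint balls (Lemma \ref{lem: value})\\[4pt]
Additional $\theta$ & Shmoys--Tardos theorem, then three cases to turn load bounds into a loss bound & A count of tight constraints (Lemma \ref{lem: split})\\
\bottomrule
\end{tabular}
\end{table}

The portfolio guarantee \cite[Corollary 1]{GMS25} follows as well. With the fixed grid of norms of \cite{GGKT08}, the portfolio size does not depend on $\delta$.

\begin{corollary}\label{cor: portfolio}
Given $\delta>0$ and an FSFL instance with $t\ge2$ groups and $\theta$-small revenues, one can compute in polynomial time $\lceil\log_2t\rceil$ solutions, each $(2\delta+\theta)$-subsidized, such that for every $p\in[1,\infty]$ one of them has $L_p$ objective at most $20(1+1/\delta)$ times that of the best $\delta$-subsidized solution.
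\end{corollary}

\subsection{Outline}

Section \ref{sec: related-work} traces the ideas that we use. Section \ref{sec: fsfl} states the algorithm and proves Theorem \ref{thm: main} and Corollary \ref{cor: portfolio}. Section \ref{sec: conclusion} concludes.

\section{Related Work}\label{sec: related-work}

The closest work is \cite{GMS25}, which grew out of \cite{GMS23} and contains the only earlier proof of Theorem \ref{thm: main} known to us. From it we take the relaxation, the value of the threshold $\alpha$, and the plan of paying for an open facility with the fractional revenue of a neighborhood around it. Restricting each client to a ball is the filtering method of Lin and Vitter \cite{LV92}. Opening the cheapest facility in each of several disjoint neighborhoods is due to Shmoys, Tardos, and Aardal \cite{STA97}.

Scanning points by increasing radius and skipping those near an earlier choice is a standard device \cite{Ple87, CGTS02, MP03}. It has been used for lower-bounded facility location, a relative of FSFL in which each open facility must serve a minimum demand. That problem was introduced in \cite{GMM00, KM00}, and \cite{FRS16, GGD21} give LP roundings for it with linear objectives. In particular, Grover, Gupta, and Dabas \cite[Section 2]{GGD21} prove, for a similar scan, a factor-two comparison of radii like the one in our Lemma \ref{lem: scan}.

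Our packing program is the usual relaxation of budgeted allocation \cite{AM04}, with facilities as bidders and costs as budgets. It is known to round well when bids are small \cite{Sri08}. The vertex count in Lemma \ref{lem: split} follows Lenstra, Shmoys, and Tardos \cite{LST90}, and it replaces the use of \cite{ST93} in the original proof. The individual tools are thus classical. Our contribution is the packing formulation of the subsidy analysis, and the observation that with it these tools give the whole theorem.

\section{Fair Subsidized Facility Location}\label{sec: fsfl}

The relaxation has assignment variables $x_{j,i}$, opening variables $y_i$, and loss variables $\ell_i$. With $d_j=\sum_{i\in F}x_{j,i}\dist_{j,i}$, it reads
\begin{align}
    \min\quad & g(d) \tag{CP}\label{eqn: cp}\\
    \text{s.t.}\quad & \textstyle\sum_{i\in F}x_{j,i}=1, && \forall\ j\in C,\notag\\
    & 0\le x_{j,i}\le y_i\le 1, && \forall\ j\in C,\ i\in F,\notag\\
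    & \textstyle c_iy_i\le \ell_i+\sum_{j\in C}r_jx_{j,i}, && \forall\ i\in F,\notag\\
    & \ell(F)\le\delta R,\qquad \ell\ge0.\notag
\end{align}
Every $\delta$-subsidized solution gives a feasible point with the same objective value. As in \cite{GMS25}, we take this convex program to be solvable in polynomial time. The rounding works for every feasible point, so an approximate minimizer would cost only its own factor in the objective.

Fix a feasible point $(x,y,\ell)$, and define
\[
    \varepsilon=\frac{\delta}{2(1+\delta)},\qquad \alpha=1-\varepsilon,\qquad \Delta_j=\frac{d_j}{\varepsilon},\qquad B_j=\{i\in F:\dist_{j,i}\le\Delta_j\}.
\]
By Markov's inequality (or directly, if $d_j=0$),
\begin{equation}\label{eqn: markov}
    \sum_{i\in B_j}x_{j,i}\ge\alpha\qquad\text{for all } j\in C.
\end{equation}
In particular, every ball $B_j$ is nonempty.

Algorithm \ref{alg: scan-and-pack} chooses $F'$ greedily. It then solves the following program in the variables $z\in\R^{C\times F'}$, of which only those indexed by $E=\{(j,f)\in C\times F':\dist_{j,f}\le5\Delta_j\}$ may be nonzero:
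\begin{align}
    \max\quad & \textstyle\val(z):=\sum_{(j,f)\in E}r_jz_{j,f} \tag{LP}\label{eqn: lp}\\
    \text{s.t.}\quad & \textstyle\sum_{f\in F'}z_{j,f}\le1, && \forall\ j\in C,\label{eqn: client}\\
    & \textstyle\sum_{j\in C}r_jz_{j,f}\le c_f, && \forall\ f\in F',\label{eqn: facility}\\
    & z\ge0.\notag
\end{align}

\begin{algorithm}[ht]
\caption{\textsc{ScanAndPack}}\label{alg: scan-and-pack}
\begin{algorithmic}[1]
    \Statex \textbf{input}: a feasible point of (\ref{eqn: cp}), with its radii $\Delta_j$ and balls $B_j$
    \Statex \textbf{output}: open facilities $F'$ and an assignment $\Pi:C\to F'$
    \State $F'\gets\emptyset$
    \For{$j\in C$ in nondecreasing order of $\Delta_j$}
        \If{every facility in $F'$ is at distance greater than $3\Delta_j$ from $j$}
            \State add a cheapest facility $f$ of $B_j$ to $F'$, and set $A_f=B_j$ \Comment{$j$ \emph{opens} $f$}
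        \EndIf
    \EndFor
    \State compute an optimal vertex $z$ of (\ref{eqn: lp})
    \State set $\Pi(j)=f$ whenever $z_{j,f}=1$, and send every other client to a nearest facility in $F'$
\end{algorithmic}
\end{algorithm}

\subsection{Opening the Facilities}\label{sec: opening}

From the end of its turn in the scan onward, each client $j$ has an open facility within distance $3\Delta_j$. We need two further properties of the scan.

\begin{lemma}\label{lem: scan}
The balls $A_f$, $f\in F'$, are pairwise disjoint. Moreover, if $B_j$ meets $A_f$, then $(j,f)\in E$.
\end{lemma}

\begin{proof}
Let $k$ be the client that opens $f$, and suppose that $B_j$ meets $A_f=B_k$. Then
\[
    \dist_{j,k}\le\Delta_j+\Delta_k\qquad\text{and}\qquad \dist_{j,f}\le\Delta_j+2\Delta_k .
\]
If $j=k$ or $j$ comes after $k$, this gives $\dist_{j,f}\le3\Delta_j$. In the latter case $j$ opens nothing, which proves disjointness.

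If $j$ comes before $k$, then some $f'$ with $\dist_{j,f'}\le3\Delta_j$ is already open at $k$'s turn. Since $k$ opens a facility, $3\Delta_k<\dist_{k,f'}\le\Delta_k+4\Delta_j$. Hence $\Delta_k<2\Delta_j$, and so $\dist_{j,f}\le5\Delta_j$.
\end{proof}

Next we show that the revenue inside these balls nearly pays for the open facilities.

\begin{lemma}\label{lem: value}
The optimal value of \textup{(\ref{eqn: lp})} is at least $c(F')-2\delta R$.
\end{lemma}

\begin{proof}
For $i\in F$, let $a_i$ be its fractional revenue from nearby clients, and let $b_i$ be its whole income, subsidy included:
\[
    a_i=\sum_{j:\,i\in B_j}r_jx_{j,i},\qquad b_i=\ell_i+\sum_{j\in C}r_jx_{j,i}.
\]
Then $0\le a_i\le b_i$. We have $a(F)\ge\alpha R$ by (\ref{eqn: markov}), and $b(F)\le(1+\delta)R$ by the constraints of (\ref{eqn: cp}). If $k$ opens $f$, then $f$ is cheapest in $A_f=B_k$, so (\ref{eqn: markov}) gives
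\[
    \alpha c_f\le\sum_{i\in A_f}c_ix_{k,i}\le\sum_{i\in A_f}c_iy_i\le b(A_f).
\]

Set $\hat z_{j,f}=\sum_{i\in B_j\cap A_f}x_{j,i}$. By Lemma \ref{lem: scan}, $\hat z$ vanishes outside $E$ and satisfies (\ref{eqn: client}). It sends revenue $\sum_jr_j\hat z_{j,f}=a(A_f)$ to $f$. Whenever this exceeds $c_f$, scale down the entries $\hat z_{\cdot,f}$ until it equals $c_f$. The result is feasible for (\ref{eqn: lp}), and its value falls short of $c(F')$ by
\[
    \sum_{f\in F'}\big(c_f-a(A_f)\big)^+
    \le\sum_{f\in F'}\sum_{i\in A_f}\Big(\frac{b_i}{\alpha}-a_i\Big)
    \le\frac{b(F)}{\alpha}-a(F)
    \le\Big(\frac{1+\delta}{\alpha}-\alpha\Big)R
    \le2\delta R .
\]
The first two inequalities use $b_i/\alpha-a_i\ge0$, and the second also uses that the balls $A_f$ are disjoint. The last holds because $\alpha(\alpha+2\delta)=1+2\delta-2\varepsilon(1+\delta)+\varepsilon^2=1+\delta+\varepsilon^2$.
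\end{proof}

\subsection{Assigning the Clients}\label{sec: assigning}

Let $z$ be the vertex computed by the algorithm. Call a client $j$ \emph{split} if $0<z_{j,f}<1$ for some $f$, and let $S$ be the set of split clients. We charge these clients to facilities that are fully paid for.

\begin{lemma}\label{lem: split}
The split clients have total revenue $r(S)\le\theta R$.
\end{lemma}

\begin{proof}
Let $J$ be the set of clients for which (\ref{eqn: client}) is tight, and $T$ the set of facilities for which (\ref{eqn: facility}) is tight. Being a vertex, $z$ has at most $|J|+|T|$ positive entries. Each client in $J\cup S$ has a positive entry, and each client in $J\cap S$ has at least two. So $z$ has at least $|J|+|S|$ positive entries, and $|S|\le|T|$. Matching the clients of $S$ to distinct facilities of $T$ arbitrarily and using $r_j\le\theta c_f$, we get
\[
    r(S)\le\theta\,c(T)=\theta\sum_{j\in C}r_j\sum_{f\in T}z_{j,f}\le\theta R.\qedhere
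\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Run Algorithm \ref{alg: scan-and-pack} on an optimal point of (\ref{eqn: cp}). It performs one scan and solves one linear program over a nonempty polytope, so it takes polynomial time.

\textbf{Distances.} Each client $j$ is assigned either along a pair in $E$ or to a nearest open facility, which is within $3\Delta_j$. In both cases $\dist_{j,\Pi(j)}\le5\Delta_j=10(1+1/\delta)d_j$. The objective value is therefore at most $10(1+1/\delta)g(d)$, and $g(d)$ is at most the value of any $\delta$-subsidized solution.

\textbf{Subsidy.} A client outside $S$ has only entries $0$ and $1$ in $z$. Hence $\Pi$ gives each $f\in F'$ revenue at least $\sum_{j\notin S}r_jz_{j,f}$, and this sum is at most $c_f$ by (\ref{eqn: facility}). By Lemmas \ref{lem: value} and \ref{lem: split}, the total loss is at most
\[
    \sum_{f\in F'}\Big(c_f-\sum_{j\notin S}r_jz_{j,f}\Big)\le c(F')-\val(z)+r(S)\le(2\delta+\theta)R.\qedhere
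\]
\end{proof}

\subsection{Portfolios for \texorpdfstring{$L_p$}{Lp} Norms}\label{sec: portfolios}

\begin{proof}[Proof of Corollary \ref{cor: portfolio}]
Let $m=\lceil\log_2t\rceil$ and $\beta=10(1+1/\delta)$. For each $q\in\{m/1,m/2,\dots,m/m\}$, let $\Pi_q$ be the assignment that Theorem \ref{thm: main} returns for the $L_q$ objective. Given $p\in[1,\infty]$, choose such a $q$ with $0\le1/q-1/p\le1/m$. By H\"older's inequality, every $v\in\R^t$ satisfies $\|v\|_p\le\|v\|_q\le t^{1/m}\|v\|_p\le2\|v\|_p$. So for the assignment $\Pi^*$ of any $\delta$-subsidized solution,
\[
    \|\mathbf{h}^{(\Pi_q)}\|_p\le\|\mathbf{h}^{(\Pi_q)}\|_q\le\beta\|\mathbf{h}^{(\Pi^*)}\|_q\le2\beta\|\mathbf{h}^{(\Pi^*)}\|_p.\qedhere
\]
\end{proof}

\section{Conclusion}\label{sec: conclusion}

Viewing loss as the shortfall of a packing program reduces the bicriteria guarantee for FSFL to three short lemmas, each of which uses one hypothesis. The triangle inequality enters only in Lemma \ref{lem: scan}, the subsidy constraint only in Lemma \ref{lem: value}, and small revenues only in Lemma \ref{lem: split}. The factor $1/\delta$ comes entirely from the radii needed for (\ref{eqn: markov}). We do not settle the question, raised in \cite{GMS25}, of whether it can be avoided.

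\end{document}
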